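# Thermal Correlators of Large $N$ Chern-Simons Vector Models at Arbitrary Momenta

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study planar $U(N)_k$ Chern-Simons theory with a fundamental fermion or scalar, at non-zero temperature, chemical potential and mass. Previous exact computations of correlators in such states were restricted to zero spatial momentum. We remove this restriction. To all orders in $\lambda=N/k$, we compute the 2-point functions of the scalar operator and the $U(1)$ current, and all $n$-point functions of the scalar operator, at arbitrary frequencies and momenta. They are elementary functions of one-loop bubble and triangle integrals. Apart from normalization and contact terms, the two theories differ only in the measure of these integrals. In the un-Higgsed phase the bosonization map identifies the two measures, which establishes the duality for all of these correlators.

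## 1 Introduction

Chern-Simons theories with fundamental matter [1,2] are strongly interacting, but many of their observables can be computed at large $N$ with $\lambda=N/k$ fixed. High-spin symmetry determines their planar 3-point functions up to a few parameters [3]. These parameters were computed for the bosonic theory in [4], and for the fermionic theory by Gur-Ari and Yacoby [5]. The results agree under the bosonization map
$$k_f=-k_b,\qquad \lambda_b=\lambda_f-\mathrm{sign}(\lambda_f). \tag{1.1}$$

Later work on the vacuum has covered 4-point functions [6–9] and the use of high-spin Ward identities for more insertions [10]. Yacoby [11] found a recursion relation for the scalar $n$-point functions of the bosonic theory with collinear momenta.

Much less is known at finite temperature or density. The free energy is known exactly [12,13], and the dense fermionic theory was shown to be a Fermi liquid in [14]. Exact 2-point functions were obtained in [14–17], but only at zero spatial momentum. The reason is that the method of [4,5] requires all external momenta to lie along one axis, which these papers identify with Euclidean time. In the vacuum, conformal symmetry restores the general momentum dependence of 2- and 3-point functions. In a thermal state it does not, and screening, Landau damping and the dispersion of collective modes all depend on the missing information.

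In this paper we compute that dependence. Let $m$ be the fermion mass parameter, $c$ the exact pole mass, and $D(\ell)=\ell^2+c^2$. In section 2 we define a one-loop measure $\int_\nu$ that contains all the dependence on $\lambda$ and on the state. For any momentum $q$ we find
$$\langle J^{(0)}J^{(0)}\rangle=\frac{k}{4\pi}\big(|q|\cot\Theta+2m\big),\qquad \Theta(q)=4\pi|q|\int_\nu\frac1{D(\ell)D(\ell+q)}, \tag{1.2}$$
where $J^{(0)}=\bar\psi\psi$. The mixed and current 2-point functions are given in (4.2) and (4.4). All $n$-point functions of $J^{(0)}$ follow from the finite algebraic recursion (4.8)–(4.10), whose only further inputs are one-loop triangle integrals. The 3-point function is (4.12). We derive the same formulas in the bosonic theory, and deduce the duality for all these correlators, including the map of the triple-trace couplings.

Our main tool is a Lax form of the planar Schwinger-Dyson equation with sources. It implies that the exact on-shell vertex, for any number of scalar insertions, is a rational function times the exponential of a one-loop integral. We borrow several ideas. Differentiating the Schwinger-Dyson equation with respect to a light-cone momentum goes back to [2]. Lax equations with a $\bar\partial$ derivative are familiar from integrable systems [18]. Reconstructing a rational function from its poles on a complex mass shell follows [19,20].

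Section 2 sets up the equations, section 3 solves them for the vertices, and section 4 extracts the correlators. Section 5 contains checks and the comparison of the two theories, and section 6 treats the critical fermion. Open questions are listed in section 7. Appendix A derives the large-momentum behavior used in the text.

## 2 Chern-Simons Vector Models at Finite Temperature

We use the Chern-Simons action, the Dirac matrices $\gamma^\mu=\sigma^\mu$ and the light-cone gauge $A_-=0$ of [5]. The gluons have no self-interactions, and their propagator is $G_{+3}=-G_{3+}=4\pi i/(kp^+)$. The matter actions are
$$S_f=\int d^3x\,\bar\psi(\gamma^\mu D_\mu+m)\psi,\qquad S_b=\int d^3x\,\big(|D_\mu\phi|^2+\sigma\bar\phi\phi\big), \tag{2.1}$$
with $D_\mu=\partial_\mu+A^a_\mu T^a+i\mathcal A_\mu$ and $0<|\lambda|<1$. The functions $m$ and $\sigma$ are sources for $J^{(0)}=\bar\psi\psi$ and $\bar\phi\phi$, and $\mathcal A_\mu$ is the source for the current $J_\mu$. Connected correlators are derivatives of one-point functions with respect to the sources, with a minus sign for each derivative. In $\langle\mathcal O\mathcal O'\rangle$, the source of $\mathcal O'$ is proportional to $e^{iq\cdot x}$.

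The thermal circle points along a unit vector $u$, which need not be the $x^3$ direction. At infinite volume the holonomy eigenvalues are uniformly distributed over $|\alpha|<\pi|\lambda|$ [12]. As in [15,16], we take this distribution as a fixed background. Each planar loop then carries the measure
$$\int_\ell=\int_{-\pi|\lambda|}^{\pi|\lambda|}\frac{d\alpha}{2\pi|\lambda|}\;T\sum_j\int\frac{d^2\boldsymbol\ell}{(2\pi)^2},\qquad u\cdot\ell=(2\pi j+\alpha)T-i\mu, \tag{2.2}$$
where $j$ is an integer for bosons and a half-integer for fermions. This measure is invariant under shifts of $\ell$ by external momenta.

We take $\mu$ imaginary during the computation. Then $\lambda\int_\ell$ equals $\mathrm{sign}(\lambda)\int d^3\ell/(2\pi)^3$, restricted to bands of $u\cdot\ell$ of width $2\pi|\lambda|T$. The final formulas continue to all real $\mu$ for the fermion, and to $|\mu|<c$ for the boson.

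### 2.1 Schwinger-Dyson Equations with Sources

Write $t=x^3$, $w=\ell^1+i\ell^2$, $\kappa=q^1+iq^2$, and $\int_\ell=\int\frac{d^2w}{(2\pi)^2}\int_{\ell^3}$. The $\ell^3$ integral is done first and symmetrically. The $w$ integral has a smooth cutoff $\chi(|w|/\Lambda)$, normalized by $\int\chi\,d|w|=\Lambda$. We define
$$\langle\!\langle F\rangle\!\rangle=\frac1\pi\int d^2v\,\chi F(v),\qquad (\mathsf CF)(w)=\frac1\pi\int d^2v\,\frac{\chi F(v)}{w-v},$$
so that $\bar\partial\,\mathsf CF=F\chi$, where $\bar\partial=\partial/\partial\bar w$.

The gluon propagator is instantaneous in $t$. At each $t$ the self-energy is therefore an operator on the $x^1$–$x^2$ plane, with a kernel $O(w+\kappa,w)$. The operations above act on $w$ at fixed $\kappa$, and $\bar\partial$ obeys the Leibniz rule on operator products. We set $\mathcal A_3=0$ and define
$$\mathcal A=\mathcal A_1+i\mathcal A_2,\quad \bar{\mathcal A}=\mathcal A_1-i\mathcal A_2,\quad W=w+\mathcal A,\quad \bar W=\bar w+\bar{\mathcal A},\quad E=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$

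The planar fermion self-energy is the sum of rainbow diagrams [2,5],
$$\Sigma(p+q,p)=2\pi i\lambda\int_\ell\frac{\gamma^3S(\ell+q,\ell)\gamma^+-\gamma^+S(\ell+q,\ell)\gamma^3}{(\ell-p)^+},$$
where $S$ is the exact propagator in the presence of the sources. Multiply $S^{-1}$ by $\gamma^3$ and conjugate by $\mathrm{diag}(1,i)$, which sends $\gamma^+$ to $-i\sqrt2E$. The inverse propagator becomes $\partial_t+H$, with
$$H\equiv\begin{pmatrix}a_f&B_f\\W&-a_f\end{pmatrix}=\begin{pmatrix}m_0&\bar W\\W&-m_0\end{pmatrix}+\lambda\,\mathsf C[E,P]. \tag{2.3}$$
Here $m_0$ is the bare mass, and $P=\int_{\ell^3}(\partial_t+H)^{-1}$ is the propagator at equal $t$.

For the boson we use the first-order action of the doublet $(-D_3\phi,\phi)$, which is linear in the gluon field. The component $A_3$ couples through the unit matrix, as it does for the fermion. The component $A_+$ couples through $\frac12(W_{\rm in}+W_{\rm out})E$ instead of $E$. Using $\frac12(w+v)=v+\frac12(w-v)$ in the rainbow sum, we get
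$$H=\begin{pmatrix}0&\frac12\{W,\bar W\}+\sigma_0\\1&0\end{pmatrix}+\lambda\,\mathsf C[WE,P]+\frac\lambda2\langle\!\langle[E,P]\rangle\!\rangle. \tag{2.4}$$

In both theories, subtracting the left and right equations for the propagator gives
$$\dot P=[P,H]. \tag{2.5}$$

We can treat the two theories together by writing
$$H=\begin{pmatrix}a_1&B\\1&-a_2\end{pmatrix},\qquad \bar\partial H=WE+\lambda[WE,P]\chi. \tag{2.6}$$
The boson already has this form. The fermion acquires it, away from $W=0$, after a similarity transformation. We need two cases.

- If $\mathcal A_\mu=0$, conjugate by $\mathrm{diag}(w,1)$. Then $a_1=wa_fw^{-1}$, $a_2=a_f$ and $B=wB_f$.
- If the sources depend only on $t$, conjugate by $\mathrm{diag}(W^{1/2},W^{-1/2})$. Then $a_1=a_2=a_f-\dot W/2W$ and $B=WB_f$.

With $g=P_{21}$ in this basis, (2.5) and (2.6) give
$$\begin{gathered}\bar\partial a_1=\lambda Wg\chi,\qquad \bar\partial a_2=\lambda gW\chi,\qquad \bar\partial B=W+\lambda(WP_{22}-P_{11}W)\chi,\\ \dot g=ga_1+a_2g+P_{22}-P_{11}.\end{gathered} \tag{2.7}$$
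The 21 element of the propagator is the inverse of the scalar operator
$$L=-\partial_t^2-Y\partial_t+V,\qquad Y=a_1-a_2,\qquad V=B+a_1a_2+\dot a_2. \tag{2.8}$$

The scalar source and its response both appear in the behavior of $L$ at large $w$. Define functions $m(x)$ and $U(x)$ by
$$\text{fermion: }\ U=m^2+\frac{4\pi}k\langle J^{(0)}\rangle;\qquad\quad \text{boson: }\ m=\frac{4\pi}k\langle J^{(0)}\rangle,\quad U=\sigma+\frac{m^2}4. \tag{2.9}$$
We first impose these definitions on the bare quantities. We then set $m_0=m+\lambda\Lambda$ and require the formulas to keep their form with the same $U$. This subtracts power divergences by local counterterms. Appendix A shows that at large $|w|$
$$V\to W\bar W+U+\dot m,\qquad Y\to\frac{\kappa\,m}{w}. \tag{2.10}$$
This holds for $|w|\gg\Lambda$. When $\mathcal A_\mu=0$ it also holds if $\Lambda\to\infty$ is taken first.

### 2.2 The Thermal State

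For constant sources with $\mathcal A_\mu=0$ we have $a_1=a_2=a$, and (2.7) gives $\bar\partial(a^2+B)=w$. Hence $V=|w|^2+c^2$ with $c^2=U$. We take $c>0$ and reach $c=0$ as a limit. The equal-$t$ propagator is
$$P_0=gH_0+f,\qquad g=\int_{\ell^3}\frac1{D(\ell)},\qquad f=-i\int_{\ell^3}\frac{\ell^3}{D(\ell)}. \tag{2.11}$$

For the fermion, $B$ vanishes at $w=0$. Therefore $a(0)=\eta c$, where the sign $\eta=\pm1$ labels the phase. We now define
$$\int_\nu=\lambda\int_\ell\quad\text{(boson)},\qquad\qquad \int_\nu=\lambda\int_\ell-\;\eta\int\frac{d^3\ell}{(2\pi)^3}\quad\text{(fermion)}. \tag{2.12}$$
The gap equation is $m_0=\lambda\langle\!\langle g\rangle\!\rangle$ for the boson, and $\eta c=m_0-\lambda\langle\!\langle g\rangle\!\rangle$ for the fermion. The finite part of $\int\frac{d^3\ell}{(2\pi)^3}D^{-1}$ is $-c/4\pi$. Dropping the linear divergence, both equations become
$$m=4\pi\int_\nu\frac1{D(\ell)}. \tag{2.13}$$

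## 3 Exact Vertices

### 3.1 One Insertion of $J^{(0)}$ or $J_\mu$

For a single insertion we choose the gauge so that $x^3$ lies along the external momentum, and we let the thermal circle be tilted. We take $x^1$ along the part of $u$ orthogonal to the momentum. In this subsection and in section 4.1, $q$ denotes the component $q^3$, and it replaces $|q|$ in the definition of $\Theta$.

The sources $\delta m,\mathcal A,\bar{\mathcal A}$ are proportional to $e^{iqt}$, so all operators on the plane commute and $Y=0$. There is no rotational symmetry in the plane, but we will not need it. Equations (2.7) combine into
$$\bar\partial V=W+\lambda\chi\,(2W\dot g+\dot Wg). \tag{3.1}$$

Let $D'=D(\ell+q)$ and $\varrho^2=c^2+q^2/4$. The identities $(2\ell^3+q)^2=2D+2D'-4(|w|^2+\varrho^2)$ and $2\ell^3+q=(D'-D)/q$, with the shift invariance of the measure, give
$$\delta g=-\delta V\int_{\ell^3}\frac1{DD'}=-\frac{g\,\delta V}{2(|w|^2+\varrho^2)}. \tag{3.2}$$
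Substitute $\delta V=\mathcal A(\bar w+\varrho^2/w)+Z$ in (3.1). The terms proportional to $\mathcal A$ cancel, and for $w\ne0$ we are left with
$$\bar\partial Z=-iq\lambda\chi\,\frac{wg}{|w|^2+\varrho^2}\,Z. \tag{3.3}$$
The function $Z$ grows at most linearly and has at most a simple pole at the origin. Therefore
$$Z=e^{\varphi}\Big(v_1w+v_0+\frac{v_{-1}}w\Big),\qquad \varphi=-iq\lambda\,\mathsf C\frac{wg}{|w|^2+\varrho^2}. \tag{3.4}$$

To fix the constants we introduce the moments
$$b_j=\lambda\Big\langle\!\!\Big\langle\frac{w^jg}{|w|^2+\varrho^2}\Big\rangle\!\!\Big\rangle=8\pi\lambda\int_\ell\frac{w^j}{DD'},\qquad h=\lambda\langle\!\langle g/w\rangle\!\rangle=b_1+\varrho^2b_{-1}. \tag{3.5}$$
The last equality uses the symmetry of the measure under $w\leftrightarrow\bar w$. At infinity $\varphi=-iq(b_1/w+b_2/w^2+\dots)$, and at the origin $\varphi=iq(b_0+b_{-1}w)+o(w)$.

Write $Z=Z_1w+Z_0+Z_{-1}/w+\dots$ at infinity, and $Z=z_{-1}/w+z_0+o(1)$ at the origin. Equation (2.10) gives $Z_1=\bar{\mathcal A}$ and $Z_0=\delta U+iq\,\delta m$. By (3.2) and (3.3), $\lambda\chi\,\delta g=-\lambda\chi g\mathcal A/2w+\bar\partial Z/(2iqw)$. Stokes' theorem then gives
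$$\lambda\langle\!\langle\delta g\rangle\!\rangle=-\frac{h\mathcal A}2+\frac{Z_0-z_0}{2iq},\qquad \lambda\langle\!\langle\delta(Wg)\rangle\!\rangle=\frac{\lambda\langle\!\langle g\rangle\!\rangle\mathcal A}2+\frac{Z_{-1}-z_{-1}}{2iq}. \tag{3.6}$$

The two theories differ at the origin. For the boson, $\delta V$ is regular there and $\delta m=\lambda\langle\!\langle\delta g\rangle\!\rangle$. Hence
$$z_{-1}=-\xi\,\varrho^2\mathcal A,\qquad z_0=\xi\,(\delta U-iq\,\delta m-iqh\mathcal A), \tag{3.7}$$
with $\xi=1$.

For the fermion,
$$\delta V=\mathcal AB_f+w\,\delta B_f+(2a+iq)\Big(\delta a_f-\frac{iq\mathcal A}{2w}\Big).$$
Near the origin $a=\eta c-hw+o(w)$, and so $B_f(0)=2\eta ch$. Equation (2.3) also gives $\delta a_f(0)=\delta m-\lambda\langle\!\langle\delta g\rangle\!\rangle-h\mathcal A$. It follows that
$$z_{-1}=-(\eta c+iq/2)^2\mathcal A,\qquad z_0=(2\eta c+iq)\big(\delta m-\lambda\langle\!\langle\delta g\rangle\!\rangle\big).$$
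Using (3.6), these are again the conditions (3.7), now with
$$\xi=\frac{2\eta c+iq}{2\eta c-iq}=\exp\Big(8\pi i\eta q\int\frac{d^3\ell}{(2\pi)^3}\frac1{DD'}\Big).$$

In both theories, then, $e^{iqb_0}/\xi=e^{2i\Theta}$. We now match (3.4) to its two expansions. The moment $b_{-1}$ cancels, and we obtain $v_1=\bar{\mathcal A}$, $v_{-1}=-e^{-2i\Theta}\varrho^2\mathcal A$, and
$$v_0=\delta U+iq(\delta m+b_1\bar{\mathcal A})=e^{-2i\Theta}\big[\delta U-iq(\delta m+b_1\mathcal A)\big]. \tag{3.8}$$

### 3.2 Any Number of $J^{(0)}$ Insertions

Several independent momenta cannot all be aligned with one axis, so we need a different method. We take $u$ along $x^3$, set $\mathcal A_\mu=0$, and remove the cutoff. Let
$$m(x)=m+\sum_ij_i\,e^{iq_i\cdot x}.$$
For the boson, $\sigma(x)$ is adjusted to produce this $m(x)$. For a non-empty set $I$ of insertions, $q_I$ is the total momentum, and a subscript $I$ on any other quantity denotes the coefficient of $\prod_{i\in I}j_i$. We assume that the spatial momenta are generic. Other configurations follow by continuity.

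**The Lax equation.** Introduce a complex parameter $\zeta$ and the operator $\mathcal D=\partial_t+H+\zeta wE$, where $H$ and $P$ keep their physical values. Equation (2.5) says that $[\mathcal D,P]=\zeta[wE,P]$. Equation (2.6) therefore becomes
$$(\bar\partial-\partial_\zeta)\mathcal D=\frac\lambda\zeta[\mathcal D,P],\qquad\text{and so}\qquad(\bar\partial-\partial_\zeta)\mathcal D^{-1}=\frac\lambda\zeta[\mathcal D^{-1},P]. \tag{3.9}$$

Let $p$ be the complex momentum with $p^1+ip^2=w$ and $p^1-ip^2=\bar w+\zeta$. The operator $\bar\partial-\partial_\zeta$ annihilates $p$. Without insertions,
$$\mathcal D^{-1}=\frac{\mathcal N(p)}{D(p)},\qquad \mathcal N(p)=H_0+\zeta wE-ip^3.$$
With the insertions $I$, the propagator has poles in $p$ and in $p'=p+q$, where $q=q_I$. Both legs are on shell on the conic $D(p)=D(p')=0$. On this conic the double residue is $-\mathcal N(p')\,\mathbb T\,\mathcal N(p)$, where $\mathbb T$ is the amputated propagator.

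We denote the 21 element of this residue by $-\mathcal T_I(p)$. Thus $\mathcal T_I$ is the on-shell T-matrix of the scalar operator $L+\zeta w$. For each non-empty proper subset $J\subset I$ it has poles
$$\mathcal T_I(p)\simeq-\frac{\mathcal T_{I\setminus J}(p+q_J)\,\mathcal T_J(p)}{D(p+q_J)}. \tag{3.10}$$

Now take the double residue of (3.9). A term containing the source-dependent part of $P$ lacks one of the two external poles, so only $P_0$ contributes. On shell, $H_0+\zeta wE$ acts on $\mathcal N(p)$ from either side as $-ip^3$. Any matrix multiplied by $E$ on either side has a vanishing 21 element. Hence
$$\bar\partial\,\mathcal T_I=\frac\lambda\zeta\Big[f(w)-ip^3g(w)-f(w')+ip'^3g(w')\Big]\mathcal T_I, \tag{3.11}$$
where $w'=w+\kappa$, and $\bar\partial$ now acts along the conic. Insert (2.11), and use $D(\ell)=(\ell^3)^2-(p^3)^2-w\zeta$ together with its analog for $\ell+q$. The factor $1/\zeta$ cancels:
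$$\bar\partial\,\mathcal T_I=-i\lambda\int_{\ell^3}\frac{2q^3w-\kappa(\ell^3+p^3)}{D(\ell)D(\ell+q)}\;\mathcal T_I. \tag{3.12}$$
This equation is linear, however many insertions there are. We derived it where $\zeta\neq0$ and $w$ is a local coordinate. It extends to the remaining points by continuity, as an equation for $(0,1)$-forms.

**Regularity.** For the boson, $\mathcal T_I$ is smooth apart from the poles (3.10), and we define $\Gamma_I=\mathcal T_I$. For the fermion we define
$$\Gamma_I=\mathcal T_I\,\frac{F_+(p)}{F_+(p')},\qquad F_\pm(p)=\eta\,\varepsilon\pm ip^3,\qquad \varepsilon=\sqrt{|w|^2+c^2}. \tag{3.13}$$
The extra factor preserves (3.10). To see that it removes all other singularities, return to the regular basis (2.3). Since $F_+F_-=-w\zeta$ on shell,
$$\Gamma_I=\frac1M\,\big(w',\,-a(w')-ip'^3\big)\,\mathbb T_f\begin{pmatrix}a(w)-ip^3\\w\end{pmatrix},\qquad M=w\frac{F_+(p')}{F_+(p)}=w'\frac{F_-(p)}{F_-(p')}.$$

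If either $F_+$ vanishes, then both $F_-$ are non-zero, because $q^3$ is real. So near any point $M$ is either $w$ or $w'$ times a smooth non-vanishing function. It vanishes only at $(w,ip^3)=(0,\eta c)$ and at $(w',ip'^3)=(0,-\eta c)$. The on-shell relation $(a-ip^3)(a+ip^3)=-w(B_f+\zeta)$ shows that the column vector is divisible by $w$ at the first point. It also shows that the row vector is divisible by $w'$ at the second. Hence $\Gamma_I$ is smooth there.

Moreover,
$$\bar\partial\log F_+=-\frac1{2\zeta}+\frac{i\eta p^3}{2\varepsilon\zeta}.$$
The extra factor in (3.13) thus adds to (3.11) a term of the same form, with $\lambda\to-\eta$, $f=0$ and $g=1/2\varepsilon$. These values of $f$ and $g$ belong to the measure $d^3\ell/(2\pi)^3$. In both theories, therefore, $\Gamma_I$ obeys (3.12) with the measure (2.12).

**The solution.** Let $\mathsf n=(1,i,0)$, so that $\mathsf n\cdot p=w$ and $\mathsf n\cdot(p\times q)=-i(q^3w-\kappa p^3)$. Integrating (3.12) gives
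$$\Gamma_I=e^{\Phi(p',p)}R_I(p),\qquad \Phi(p',p)=4\pi\int_\nu\frac{\mathsf n\cdot\big((\ell+p)\times q\big)}{\mathsf n\cdot(p-\ell)\,D(\ell)D(\ell+q)}, \tag{3.14}$$
where $R_I$ is meromorphic on the conic.

The conic is a sphere with two points at infinity. There $p$ grows along the null vectors $e_\pm$ defined by $q\times e_\pm=\pm i|q|e_\pm$, and $\Phi\to\mp i\Theta(q)$. Also $M/w\to1$, because at least one of $|F_\pm|$ is of order $|w|$.

By (2.10), the vertices $\delta V-ip^3Y$ stay bounded in this limit, while each internal propagator decays as $1/|w|$. Only the single vertex survives, and it tends to $U_I+i(q^3-\kappa p^3/w)m_I$. At the two points at infinity we thus have
$$R_I\to e^{\pm i\Theta(q_I)}\big(U_I\pm i|q_I|m_I\big). \tag{3.15}$$
In particular, $R_I$ is a rational function.

## 4 Correlation Functions

### 4.1 2-point Functions

Solving (3.8) gives
$$\delta U=-q\cot\Theta\,(\delta m+b_1\mathcal A_1)-q\,b_1\mathcal A_2,\qquad v_0=q(i-\cot\Theta)(\delta m+b_1\mathcal A_1). \tag{4.1}$$
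By (2.9), the fermionic correlators with a scalar operator are (1.2) and
$$\langle J^{(0)}J_1\rangle=\frac{k}{4\pi}\,q\,b_1\cot\Theta,\qquad \langle J^{(0)}J_2\rangle=\frac k{4\pi}\,q\,b_1. \tag{4.2}$$

The source $\bar{\mathcal A}$ enters (2.6) as $\bar{\mathcal A}WE$. Hence $\langle J_1+iJ_2\rangle=\mp\frac k{2\pi}\lambda\langle\!\langle Wg\rangle\!\rangle$, with the upper sign for the fermion. From (3.4),
$$Z_{-1}=v_{-1}-iqb_1v_0-\big(iqb_2+\tfrac12q^2b_1^2\big)v_1.$$
Inserting this in (3.6), we get
$$\begin{aligned}\lambda\langle\!\langle\delta(Wg)\rangle\!\rangle={}&\Big(\frac{m_0}2+\frac{\varrho^2}qe^{-i\Theta}\sin\Theta+\Big\{\frac{iq}4\Big\}\Big)\mathcal A-\Big(\frac{b_2}2-\frac{iqb_1^2}4\Big)\bar{\mathcal A}\\&+\frac{qb_1}2(\cot\Theta-i)(\delta m+b_1\mathcal A_1).\end{aligned} \tag{4.3}$$
The term in braces is present only for the fermion. A counterterm proportional to $\Lambda\mathcal A\bar{\mathcal A}$ replaces $m_0$ by $m$.

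To separate $J_1$ from $J_2$, rotate the momentum and the state by $\pi$ about the $x^1$ axis. This reverses $q$, $\Theta$ and $J_2$, and it preserves $b_1$ and $b_2$. Taking the even and odd parts of (4.3), we find for the fermion
$$\begin{aligned}\langle J_1J_1\rangle&=\frac k{4\pi}\Big[m+\frac{\varrho^2}q\sin2\Theta-b_2+q\,b_1^2\cot\Theta\Big],\\ \langle J_2J_2\rangle&=\frac k{4\pi}\Big[m+\frac{\varrho^2}q\sin2\Theta+b_2\Big],\\ \langle J_1J_2\rangle=-\langle J_2J_1\rangle&=\frac k{4\pi}\Big[\frac{2\varrho^2}q\sin^2\Theta+\frac{q\,b_1^2}2-\Big\{\frac q2\Big\}\Big].\end{aligned} \tag{4.4}$$
These are the longitudinal, transverse and Hall responses. The component of the current along $q$ decouples by conservation. For the boson at fixed $m$, replace $k$ by $-k$ and drop the term in braces.

A rotationally invariant measure does not contribute to $b_1$ or $b_2$. In both theories we can therefore write
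$$b_1=8\pi\int_\nu\frac{\ell^1}{DD'},\qquad b_2=8\pi\int_\nu\frac{(\ell^1)^2-(\ell^2)^2}{DD'}. \tag{4.5}$$

### 4.2 $n$-point Functions

We return to the setting of section 3.2 and write $\Theta_I=\Theta(q_I)$. For one insertion, $R_i$ has no poles and is constant. Equating its two limits (3.15) gives
$$U_i=-|q_i|\cot\Theta_i,\qquad R_i=-\frac{|q_i|}{\sin\Theta_i}. \tag{4.6}$$
This agrees with (4.1), which was derived in a different gauge.

For $|I|\ge2$, each subset $J$ gives two poles $p_J^\pm$. At these points the momenta $p_1=p$, $p_2=p+q_J$ and $p_3=p+q_I$ are all on shell. They lie on the normal through the circumcenter of the triangle $(0,-q_J,-q_I)$, and they satisfy
$$S_J\cdot p_J^\pm=\pm\frac i2\Delta_J,\qquad S_J=q_J\times q_I,\qquad \Delta_J=\sqrt{q_J^2\,q_{I\setminus J}^2\,q_I^2+4c^2S_J^2}.$$
By (3.10) and (3.14), the residue of $R_I$ contains the factor $e^\Omega$, where
$$\Omega=\Phi(p_2,p_1)+\Phi(p_3,p_2)-\Phi(p_3,p_1).$$

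Each term depends on the gauge vector $\mathsf n$, but the sum does not. Let $r=\ell-p$ and $D_a=D(p_a+r)=r^2+2r\cdot p_a$. Then
$$\Phi(p_b,p_a)=-4\pi\int_\nu\frac{\mathsf n\cdot[2p_a\times p_b+r\times(p_b-p_a)]}{(\mathsf n\cdot r)D_aD_b},$$
which is antisymmetric in $a$ and $b$. Summing over cyclic permutations $(a,b,d)$ of $(1,2,3)$, we have
$$\sum p_a\times p_b=S_J,\qquad \sum(p_b-p_a)(r\cdot p_d)=r\times S_J,\qquad\sum(p_a\times p_b)(r\cdot p_d)=(S_J\cdot p)\,r.$$
Therefore
$$\sum[2p_a\times p_b+r\times(p_b-p_a)]D_d=2r^2S_J+4(S_J\cdot p)\,r+2r\times(r\times S_J)=2\,[S_J\cdot(\ell+p)]\,r.$$
The factor $\mathsf n\cdot r$ cancels. At $p_J^\pm$ we obtain $\Omega=-\Upsilon_J\mp i\,\Xi_J$, where
$$\Xi_J=4\pi\int_\nu\frac{\Delta_J}{D(\ell)D(\ell+q_J)D(\ell+q_I)},\qquad \Upsilon_J=8\pi\int_\nu\frac{S_J\cdot\ell}{D(\ell)D(\ell+q_J)D(\ell+q_I)}. \tag{4.7}$$

The residues are thus determined by vertices with fewer insertions, through
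$$X_J^\pm=e^{-\Upsilon_J\mp i\Xi_J}\,R_{I\setminus J}(p_J^\pm+q_J)\,R_J(p_J^\pm). \tag{4.8}$$
They fix $R_I$ up to an additive constant. This constant and $U_I$ follow from the two conditions (3.15), with $m_I=0$. Since $S_J\cdot p/D(p+q_J)\to\pm i|q_I|/2$ at the two points at infinity, the result is
$$R_I(p)=U_I\cos\Theta_I-\sum_J\sum_\pm\frac{X_J^\pm}{2D(p+q_J)}\Big(1\mp\frac{2i\,S_J\cdot p}{\Delta_J}\Big), \tag{4.9}$$
$$U_I=\frac{i|q_I|}{2\sin\Theta_I}\sum_J\frac{X_J^+-X_J^-}{\Delta_J}. \tag{4.10}$$
The sums run over the non-empty proper subsets of $I$.

Starting from (4.6), these equations give every $U_I$ in finitely many algebraic steps. The connected fermionic correlators are
$$\big\langle\underbrace{J^{(0)}\cdots J^{(0)}}_{n}\big\rangle=(-1)^{n-1}\frac k{4\pi}\,(U-m^2)_I,\qquad |I|=n-1. \tag{4.11}$$
The term $m^2$ contributes only contact terms, for $n\le3$.

### 4.3 $\langle J^{(0)}J^{(0)}J^{(0)}\rangle$

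For $I=\{1,2\}$ the two subsets have the same $\Delta$. With $q_3=-q_1-q_2$, equations (4.6), (4.8) and (4.10) give
$$\langle J^{(0)}J^{(0)}J^{(0)}\rangle=\frac k{4\pi}\left[\frac{|q_1||q_2||q_3|}{\Delta}\;\frac{e^{-\Upsilon_1}\sin\Xi_1+e^{-\Upsilon_2}\sin\Xi_2}{\sin\Theta_1\sin\Theta_2\sin\Theta_3}-2\right]. \tag{4.12}$$
The exponents $\Upsilon$ are parity-odd and vanish in any Lorentz-invariant state.

## 5 Analysis of the Results

### 5.1 Known Limits

In the conformal vacuum, $m=c=0$ and $b_1=b_2=\Upsilon=0$. The massless bubble and triangle equal $1/(8|q|)$ and $1/(8|q_1||q_2||q_3|)$, so $\Theta=\Xi=\frac\pi2(\lambda-\eta)$. For $q>0$ our formulas become
$$\langle J^{(0)}J^{(0)}\rangle=-\frac{kq}{4\pi}\tan\frac{\pi\lambda}2,\qquad \langle J^{(0)}J^{(0)}J^{(0)}\rangle=\frac k{2\pi}\tan^2\frac{\pi\lambda}2,$$
$$\langle J_1J_1\rangle=\langle J_2J_2\rangle=-\frac{kq}{16\pi}\sin\pi\lambda,\qquad \langle J_1J_2\rangle=-\frac{kq}{8\pi}\sin^2\frac{\pi\lambda}2.$$
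These are the results of [5], including their contact terms.

At zero spatial momentum $b_1=b_2=0$. For the boson with $m=0$, (4.4) then reduces to the thermal correlator in eq. (2.18) of [16].

Thermodynamics provides a check of the terms containing $b_1$ and $b_2$. Consider the fermion at $T=0$ and $\mu>c$. The gap equation is $\eta c=m+\lambda\mu$, and the charge density is $\mathcal Q=N(\mu^2-c^2)/4\pi$. For a small static momentum, $\Theta=-\eta q/2c$, $b_1=i\lambda$ and $b_2=\lambda\mu$. Equation (4.4) gives
$$\langle J_2J_2\rangle\to0,\qquad \langle J_1J_1\rangle\to-\frac N{2\pi}(\mu-\eta\lambda c)=-\frac{d\mathcal Q}{d\mu}. \tag{5.1}$$
The first relation says that there is no Meissner effect. The second is the compressibility sum rule.

### 5.2 Collective Modes

The integrals $\Theta$, $b_1$ and $b_2$ are standard one-loop functions, with the occupation numbers averaged over the holonomy. They can be continued to real frequency $\omega$ in the usual way. Away from their own singularities and from $q^2=0$, the 2-point functions have poles only at
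$$\sin\Theta(\omega,\mathbf q)=0. \tag{5.2}$$
This is the exact dispersion relation of the collective modes in these channels. At $\omega=0$ and imaginary $|\mathbf q|$ it gives the screening poles. The poles appear in the scalar and longitudinal channels only. The transverse and Hall responses have none, at any coupling.

As an example, take $T=0$, $\mu>c$ and long wavelengths. With $v_F^2=1-c^2/\mu^2$ and $x=\omega/(v_F|\mathbf q|)$, the bubble is
$$\frac{\Theta}{|q|}=\frac\lambda{2\mu}\frac{x}{\sqrt{x^2-1}}-\frac\eta{2c}.$$
For $\eta\lambda>0$ it vanishes at
$$\frac{\omega^2}{\mathbf q^2}=\frac{\mu^2-c^2}{\mu^2-\lambda^2c^2}.$$
This is the zero sound of a Fermi liquid with the single Landau parameter $F_0=\eta\lambda c/(\mu-\eta\lambda c)$, the value implied by (5.1). Equation (5.2) extends the Fermi liquid description [14] to arbitrary wavelength and temperature.

### 5.3 Comparison with the Critical Bosonic Theory

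The critical bosonic theory is obtained by adding $-\frac{k_b}{4\pi}\int\sigma m$ to the action and integrating over $\sigma$. This fixes the function $m(x)$ of (2.9) to be the source. The operator conjugate to $m$ is $-k_b\sigma/4\pi$.

Now compare the measures (2.12) in the phase $\eta=\mathrm{sign}(\lambda_f)$, which contains the thermal conformal theory [12]. The fermionic bands have width $2\pi|\lambda_f|T$ and are centered on the odd Matsubara frequencies. Subtracting the full integral leaves their complement, with weight $-\mathrm{sign}(\lambda_f)$. The complement consists of bands of width $2\pi(1-|\lambda_f|)T$, centered on the even frequencies. Therefore
$$\int_\nu\Big|_{\rm fermion}=\int_\nu\Big|_{\rm boson}\qquad\text{if}\qquad \lambda_b=\lambda_f-\mathrm{sign}(\lambda_f). \tag{5.3}$$
This is the momentum-space form of the relation between the two holonomy distributions noted in [12].

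The gap equation (2.13) and the integrals $\Theta,b_1,b_2,\Xi,\Upsilon$ depend on the theory only through this measure. Hence the functional $U[m]$ is the same in the two theories, to all orders in the source. For $k_f=-k_b$, (2.9) gives
$$-\frac{k_b}{4\pi}\langle\sigma\rangle=\langle\bar\psi\psi\rangle+\frac{3k_f}{16\pi}\,m^2. \tag{5.4}$$

All scalar $n$-point functions therefore agree, except for a constant contact term at $n=3$. The mixed correlators (4.2) agree exactly. The current correlators differ only by the term in braces in (4.4), which is a state-independent Chern-Simons term for $\mathcal A_\mu$ (see [15] for a discussion of such terms). These statements hold at all temperatures and momenta, for imaginary $\mu$ and for real $|\mu|<c$.

## 6 The Critical Model

To define the critical fermionic theory we integrate over $m$, after adding to the action
$$\int d^3x\,\Big(\frac{N_f\lambda_6^f}{3!}m^3-\frac{k_f}{4\pi}\sigma m\Big).$$
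Here $\sigma$ is a source. We compare this theory with the regular boson, deformed by $\lambda_6^b(\bar\phi\phi)^3/(3!N_b^2)$. At large $N$ this deformation shifts $\sigma$ by $\lambda_6^bm^2/(32\pi^2\lambda_b^2)$.

By (2.9), in both theories $m(x)$ is determined by the equation
$$U[m]=\sigma+y\,m^2,\qquad y_f=1-2\pi\lambda_f\lambda_6^f,\qquad y_b=\frac14+\frac{\lambda_6^b}{32\pi^2\lambda_b^2}. \tag{6.1}$$
In both, the operator conjugate to $\sigma$ is $k_bm/4\pi$. Its correlators follow by solving (6.1) order by order in $\sigma$, using (4.10). For example,
$$\langle J^{(0)}J^{(0)}\rangle=\frac{k_b}{4\pi}\,\frac1{|q|\cot\Theta+2ym}. \tag{6.2}$$

The two equations (6.1) coincide when $y_f=y_b$, that is, when
$$\lambda_6^b=8\pi^2(1-|\lambda_f|)^2\,(3-8\pi\lambda_f\lambda_6^f). \tag{6.3}$$
This relation was obtained in [5] from a single vacuum 3-point function. We see that it makes all planar scalar correlators equal, in all the states covered by section 5.3.

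## 7 Conclusions

We have computed the planar 2-point functions of $J^{(0)}$ and $J_\mu$, and all planar $n$-point functions of $J^{(0)}$, at finite temperature and density with no restriction on the momenta. The sum over planar diagrams produces no functions beyond one-loop bubbles and triangles and their exponentials. For these correlators, bosonization reduces to the equality of two one-loop measures.

Several cases remain open. We have not computed correlators of three or more operators that include currents, nor correlators of higher-spin operators. Including these requires extending the large-momentum analysis of appendix A. Our fermionic results hold in both phases and for all real $\mu$. The bosonic computation does not cover the Higgsed phase [21] or the range $|\mu|>c$ [13], where our formulas are predictions of the duality.

It would also be interesting to reproduce (5.2) from fluctuations around a thermal solution of Vasiliev's theory, and to find how $1/N$ corrections damp these modes.

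## A Behavior at Large Momentum

In this appendix we derive (2.10).

**Beyond the cutoff.** For $|w|\gg\Lambda$ we have $\mathsf CF\to\langle\!\langle F\rangle\!\rangle/w$. For the fermion, (2.3) gives $a_f\to m_0$ and, in that basis,
$$w(B_f-\bar W)\to-\lambda\langle\!\langle P_{11}-P_{22}\rangle\!\rangle=\frac{4\pi}k\langle\bar\psi\psi\rangle_{\rm bare}.$$
Inserting these in (2.8) gives (2.10).

For the boson, $m_0=\lambda\langle\!\langle g\rangle\!\rangle$, and (2.4) gives
$$a_1=\frac{m_0}2+\lambda\,\mathsf C(Wg),\qquad a_2=\frac{m_0}2+\lambda\,\mathsf C(gW).$$
The limit of $Y$ follows at once. Using the last equation in (2.7),
$$B-W\bar W\to\sigma_0+\frac{\dot m}2-\frac\lambda2\langle\!\langle ga_1+a_2g\rangle\!\rangle.$$
The last term contains two double integrals of $g\,g$. Let $v$ be the momentum entering the left factor and $v'$ the momentum leaving the right factor. The two kernels add up to
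$$\frac{W(v')}{v-v'}+\frac{W(v)}{v'-v}=-1.$$
Hence $\langle\!\langle ga_1+a_2g\rangle\!\rangle=m_0\langle\!\langle g\rangle\!\rangle-\lambda\langle\!\langle g\rangle\!\rangle^2=0$, and (2.10) follows. When the sources depend on $x^1$ and $x^2$, the placement of the cutoff leaves a remainder $\frac1\pi\int d^2v\,g[a_1,\chi]$. We show below that it vanishes as $\Lambda\to\infty$.

**Below the cutoff.** Let $\mathcal A_\mu=0$. Equations (2.7) give
$$\bar\partial V=w+\lambda\big(2\dot gw+[Y,g]w+[w,K]\big)\chi+\lambda\,wg\,[\chi,a_2], \tag{A.1}$$
where $K=P_{22}+ga_2$. The operators $g$ and $K$ are the equal-$t$ kernels of $L^{-1}$ and $-L^{-1}(\partial_t+Y)$, so they depend only on $Y$ and $V$.

We argue by induction on the order in $\lambda$, at fixed $c$ and fixed holonomy, with $\sigma$ as the bosonic source. Let $\delta$ denote the part of a quantity that depends on the insertions. The induction hypothesis is that $\delta V=O(1)$ and $Y=O(|w|^{-1})$ at large $|w|$, uniformly in $\Lambda$. It holds at $\lambda=0$.

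Expanding $L^{-1}$ and counting powers in the $\ell^3$ integral gives
$$\delta g=O(|w|^{-3}),\qquad [Y,g]=O(|w|^{-3}),\qquad [w,K]=\kappa\,\delta K=O(|w|^{-2}).$$
At the next order in $\lambda$, therefore, both $\bar\partial\,\delta a_i$ and the parenthesis in (A.1) are $O(|w|^{-2})$. Their Cauchy transforms converge as $\Lambda\to\infty$, and they decay as $|w|^{-1}\log|w|$ uniformly in $\Lambda$. In particular, $\delta a_i$ approaches its value at infinity already for $|w|\ll\Lambda$.

The last term in (A.1) is supported at $|w|\sim\Lambda$, where it equals
$$\frac{\lambda w}{2|w|}\,(\kappa\,\partial\chi+\bar\kappa\,\bar\partial\chi)\,\delta a_2(\infty)+O(\Lambda^{-2}\log\Lambda).$$
Its Cauchy transform is bounded. At fixed $w$, its limit as $\Lambda\to\infty$ is proportional to
$$\int\frac{d^2v}{|v|}\,(\kappa\,\partial\chi+\bar\kappa\,\bar\partial\chi),$$
which vanishes on integrating over the angle. The remainder $\int d^2v\,g[a_1,\chi]$ reduces to the same integral.

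For the fermion, $V$ also has poles at finite $w$. Their residues are fixed by $a_f$, and their contribution decays as $1/w$. The constant $\delta U$ has a finite limit, because it is determined at finite momentum by the condition that $B=wB_f$ vanish when the outgoing $w$ does. For the boson, $\delta U$ is finite because $\delta m=\lambda\langle\!\langle\delta g\rangle\!\rangle$ converges.

Finally, $Y=\kappa\,\delta a_f/w$ for the fermion and $Y=\lambda\kappa\,\mathsf C\,\delta g$ for the boson. Both are $O(|w|^{-1})$ and behave as $\kappa\,\delta m/w$. This completes the induction. It also shows that the limits $\Lambda\to\infty$ and $|w|\to\infty$ in (2.10) can be taken in either order.
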